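\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.65cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S^3}
\newcommand{\G}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\be}{\beta}
\newcommand{\te}{\theta}
\newcommand{\pa}{\partial_\vartheta}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The sharp threshold for polygonal blow-up]{The sharp threshold for polygonal blow-up\\ in competitive critical systems in dimension 3}
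\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the system
\[
-\Delta u_i=\sum_{j=1}^m\be_{ij}u_i^2u_j^3,\quad u_i>0\quad\text{in }\RR^3,\quad i\in\{1,\dots,m\},
\]
where $(\be_{ij})$ is symmetric with unit diagonal, $\be_{im}=\gamma_i\be<0$ for $i<m$, and the other entries are arbitrary real numbers. We ask when there are solutions such that, in the energy norm, $u_m$ is close to a bubble and every other component is close to $k$ bubbles on a regular polygon. Fern\'andez, Medina and Pistoia found such solutions for fixed $k$ as $\be\to-\infty$, assuming that the first $m-1$ components are interchangeable. We remove this assumption and determine the admissible range of $k$ and $\be$. The threshold between existence and non-existence is
\[
|\be|=(c_\star+o(1))\,k^2\,\frac{(\log k)^{1/2}(\log\log\log k)^{3/2}}{\log\log k},
\]
with an explicit constant $c_\star$. At any fixed multiple of the threshold larger than one there are at least two solutions.
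\end{abstract}

\maketitle

\section{Introduction}

This paper deals with finite energy solutions of
\begin{equation}\label{E.system}
-\Delta u_i=\sum_{j=1}^m\be_{ij}u_i^2u_j^3,\quad u_i>0\quad\text{in }\RR^3,\quad i\in\{1,\dots,m\},
\end{equation}
where $m\ge2$. The system describes standing waves of coupled energy-critical Schr\"odinger equations, and a negative entry $\be_{ij}$ means that $u_i$ and $u_j$ compete. Finite energy means that $u_i\in\dot H^1(\RR^3)$, and we write $\|f\|:=\|\nabla f\|_{L^2}$. If
\[
U(x):=\frac1{(1+|x|^2)^{1/2}},\qquad U_{\de,\xi}(x):=\frac{\de^{1/2}}{(\de^2+|x-\xi|^2)^{1/2}},
\]
then the positive solutions of $-\Delta u=u^5$ are the bubbles $3^{1/4}U_{\de,\xi}$. A solution of \eqref{E.system} is \emph{synchronized} when its components are multiples of one bubble. For two cooperating components there is nothing else \cite{GL}. Under competition, non-synchronized solutions were obtained by variational methods in \cite{CP,CSS}.

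A second source of examples is the sign-changing solution of the Yamabe equation due to del Pino, Musso, Pacard and Pistoia \cite{dPMPP}, in which a bubble is surrounded by $k$ small bubbles of the opposite sign. Guo, Li and Wei \cite{GLW} proposed to assign the large bubble to one component and the small ones to another, for a fixed negative coupling and $k\to\infty$. Fern\'andez, Medina and Pistoia \cite{FMP} found a gap in that argument and doubted that the construction could work. They proved instead \cite[Theorem 1.1]{FMP} that such solutions exist for \emph{fixed} $k\ge2$ when the coupling is below an unspecified $\be_\star(k)<0$. Their result covers $m\ge3$ provided that the $m-1$ blowing-up components are interchangeable, so that they can be taken to be rotations of each other. For fixed $k$ and weak competition, related solutions exist in dimension four \cite{ChMP} and in higher dimensions \cite{CMP}. In dimensions five and higher, Gao, Guo and Zhang \cite{GGZ} recently treated a fixed coupling and all large $k$.

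Here we find the range of $k$ and $\be$ in which these solutions exist in dimension three, without assuming that the components are interchangeable. Set $q:=m-1$. Throughout the paper,
\begin{equation}\label{E.beta}
\be_{ij}=\be_{ji},\qquad \be_{ii}=1,\qquad \be_{im}=\gamma_i\be\quad\text{for }i\le q,
\end{equation}
where the numbers $\gamma_i>0$ and $\be_{ij}\in\RR$, $1\le i<j\le q$, are fixed and arbitrary, and $\be<0$ is a parameter. Given $k\ge2$, $\de_i\in(0,1)$ and $\te_i\in\RR$, let
\[
P_i:=\Big\{\sqrt{1-\de_i^2}\,\big(\cos\tfrac{\te_i+2\pi l}{k},\sin\tfrac{\te_i+2\pi l}{k},0\big):0\le l<k\Big\},\qquad V_i:=\sum_{\xi\in P_i}U_{\de_i,\xi}.
\]
Consider sequences $k=k_n\ge2$ and $\be=\be_n<0$. We omit the index $n$ from now on. A sequence of finite energy solutions of \eqref{E.system} is called \emph{polygonal} if
\begin{equation}\label{E.form}
\|u_m-3^{1/4}U\|+\sum_{i=1}^q\|u_i-3^{1/4}V_i\|\to0
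\end{equation}
for some parameters $\de_i,\te_i$ which satisfy, with $\eta\in(0,1]$ independent of $n$,
\begin{equation}\label{E.sep}
\de_i\ge\eta\de_j\quad\text{and}\quad\dist(\te_i-\te_j,2\pi\mathbb Z)\ge\eta\qquad\text{for }i\ne j.
\end{equation}
Condition \eqref{E.sep} is void when $m=2$. The definition imposes no symmetry on the solutions and no rate on $\de_i$. We set
\[
\omega(k):=k^2\,\frac{(\log k)^{1/2}(\log\log\log k)^{3/2}}{\log\log k}\quad\text{for }k\ge16,\qquad\omega(k):=1\quad\text{for }k<16,
\]
and
\[
\kappa:=\frac{2}{9\pi^4}\,\frac{\omega(k)^2}{\be^2}\sum_{i=1}^q\gamma_i^{-2},\qquad \kappa_\star:=\max_{s\ge0}s^7(1-s)=\frac{7^7}{8^8}.
\]

\begin{theorem}\label{T.main}
Let $m\ge2$ and assume \eqref{E.beta}.
\begin{itemize}
\item[(i)] Let $\be\to-\infty$, and let $k\ge2$ be any sequence, bounded or not, such that $\kappa\to\kappa_0\in[0,\kappa_\star)$. Then, for each root $s_0\in(0,1]$ of $s^7(1-s)=\kappa_0$, there is a polygonal sequence of solutions of \eqref{E.system}, defined for large $n$, with
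\begin{equation}\label{E.rate}
\de_i^{1/2}=(1+o(1))\,\frac{2\sqrt2\,S}{3\gamma_i|\be|\,s_0^3\,N},\qquad N:=\log\frac{\be^2}{k^4},\qquad S:=\sum_{\substack{0<l<k\\ \min\{l,k-l\}\le\sqrt N}}\frac1{2\sin(\pi l/k)}.
\end{equation}
\item[(ii)] Let $k\to\infty$ and $\sup_n\be<0$. If \eqref{E.system} has a polygonal sequence of solutions, then $\limsup\kappa\le\kappa_\star$.
\end{itemize}
\end{theorem}

The inequality $\kappa<\kappa_\star$ is equivalent to
\[
|\be|>c_\star\,\omega(k),\qquad c_\star:=\frac{2^{25/2}}{3\pi^2\,7^{7/2}}\Big(\sum_{i=1}^q\gamma_i^{-2}\Big)^{1/2}.
\]
Arguing with subsequences, part (i) shows that for every $c>c_\star$ there is $b_0$ such that solutions exist for \emph{all} $k\ge2$ and \emph{all} $\be\le-\max\{b_0,c\,\omega(k)\}$, and that the remainder in \eqref{E.form} tends to zero as $\be\to-\infty$, uniformly in $k$. By part (ii), this is false for $c<c_\star$. In particular, \eqref{E.form} cannot hold with $\be$ fixed and $k\to\infty$, which is the regime of \cite{GLW}. This is the opposite of what happens in high dimensions \cite{GGZ}.

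The result of \cite{FMP} corresponds to constant $k$, $\gamma_i=1$ and equal $\be_{ij}$; see Remark \ref{R.sym}. In that case $\kappa_0=0$ and $s_0=1$. When $0<\kappa_0<\kappa_\star$ there are two roots $s_0$, and hence two solutions with different concentration rates. We do not decide the borderline case $\kappa\to\kappa_\star$.

\subsection{Strategy of the proof}
Put $b:=|\be|$, $b_i:=3\gamma_ib$, $u:=3^{-1/4}u_m$ and $v_i:=3^{-1/4}u_i$. The system becomes
\begin{equation}\label{E.uv}
\left\{\begin{aligned}
-\Delta u&=3u^5-\sum_{i=1}^q\mu_i, &\qquad \mu_i&:=b_iu^2v_i^3,\\
-\Delta v_i&=F_i(v)-b_iu^3v_i^2, & F_i(v)&:=3v_i^2\sum_{j=1}^q\be_{ij}v_j^3.
\end{aligned}\right.
\end{equation}
Let $\ep_i:=\de_i^{1/2}$, let $\cC$ be the unit circle of the plane $\{x_3=0\}$, and let $u_\star:=2^{-1/2}$ be the value of $U$ on $\cC$.

We first explain the threshold informally. For large $k$ the coupling is not a small perturbation. The absorption term $b_iu^3v_i^2$ screens the tails of the bubbles, so that each of them feels only about $\sqrt N$ neighbours. Also, $u$ almost vanishes in a tiny hole around each vertex. Together the holes act as a sink along $\cC$, which lowers $u$ near $\cC$ from $u_\star$ to a level $su_\star$. The equilibrium of one bubble and the strength of the sink give
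\[
b_i(su_\star)^3\ep_iN\approx S,\qquad u_\star(1-s)\approx\frac{k\log k}{\pi}\sum_ib_i(su_\star)^2\ep_i^3N.
\]
Eliminating $\ep_i$ leads to $s^7(1-s)\approx\kappa$.

To prove (i) we use a Ljapunov--Schmidt reduction in which the absorption terms are never linearized. They are handled by comparison, and Schauder's theorem replaces the contraction principle. The positions of the polygons are determined by a force transmitted through $u$. It dominates their direct interaction, which is why the signs of the $\be_{ij}$ do not matter. To prove (ii) we turn \eqref{E.form} into pointwise bounds, and then recover both relations as inequalities from a Pohozaev identity and H\"older's inequality.

The ansatz is that of \cite{GLW,FMP}. The use of the Kelvin transform and the splitting into inner and outer problems follow \cite{dPMPP}, and treating $k$ as a large parameter goes back to \cite{WY}. Outer problems solved by comparison also appear in \cite{GGZ}, where the sublinear coupling produces exact dead cores in place of our holes and screened tails.

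\subsection{Organization of the paper}
Section \ref{S.local} contains two local estimates needed in both parts of the proof. Section \ref{S.ex} proves Theorem \ref{T.main}\,(i), and Section \ref{S.non} proves Theorem \ref{T.main}\,(ii).

\section{Two local estimates}\label{S.local}

In this section we assume \eqref{E.sep}, that all $\ep_i$ are comparable to a number $\ep$, and that $k\ep\to0$. We put $\de:=\ep^2$ and $\rho:=b\ep^3$. The constants $c,C>0$ do not depend on $n$, and all estimates are uniform with respect to the vertices. We write
\[
\G f(x):=\frac1{4\pi}\int_{\RR^3}\frac{f(y)}{|x-y|}\,dy,\qquad d(x):=\min\{\dist(x,\cC),1\}.
\]
For $\xi\in P_i$, let $B_\xi:=U_{\de_i,\xi}$ and $r:=|x-\xi|$, and let $\Omega_\xi$ be the set of points closer to $\xi$ than to the rest of $P_i$. The ball with centre $\xi$ and radius $\bar r$ is $D_\xi(\bar r)$. We set
\[
r_0:=\frac{\eta}{10k},\qquad r_1:=\frac{r_0}{16\log 2k},\qquad D_\xi:=D_\xi(r_0).
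\]
The balls $D_\xi(3r_0)$, $\xi\in\bigcup_iP_i$, are pairwise disjoint. Comparing sums with integrals, we have in $\Omega_\xi$
\begin{equation}\label{E.sum}
\sum_{\zeta\in P_i\setminus\{\xi\}}\frac1{|x-\zeta|}=\frac k\pi\Big(\log\frac1{d+1/k}+O(1)\Big),\qquad ck\ep U\le V_i\le B_\xi+Ck\ep U\log\frac3{d+1/k}.
\end{equation}
The first formula also holds for $(V_i-B_\xi)/\ep_i$. In particular $\sum_jV_j\le CB_\xi$ in $D_\xi(16r_1)$. Newton's formula for radial potentials gives, for $\de\le\bar r\le1$,
\begin{equation}\label{E.pot}
\G(\one_{D_\xi(\bar r)}B_\xi^2)\le C\ep\min\{1,\bar rB_\xi\},\quad \G(\one_{D_\xi}B_\xi^3)\le C\min\{\ep,\de|\log\de|B_\xi\},\quad \G(B_\xi^4)\le C\ep B_\xi.
\end{equation}
We also use the Keller--Osserman estimate \cite{K,O}. If $f\ge0$ and $\Delta f\ge Kf^2-A$ in the ball with centre $x$ and radius $\bar r$, where $K>0$ and $A\ge0$, then
\begin{equation}\label{E.KO}
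f(x)\le C/(K\bar r^2)+\sqrt{A/K}.
\end{equation}
This follows by comparison with $CK^{-1}\bar r^2(\bar r^2-|y-x|^2)^{-2}+\sqrt{A/K}$.

The first lemma says that the neighbours within the screening distance are felt in full.

\begin{lemma}\label{L.screen}
Let $R\to\infty$ with $R\le k$, let $\xi\in P_i$, and put $\cB:=D_\xi(2R/k)$. Suppose that $w_\zeta=(1+o(1))B_\zeta$ uniformly in $\RR^3$, and let $\Sigma$ be the sum of the $w_\zeta$ over the $\zeta\in P_i$ with $|\zeta-\xi|\le R/k$. Then
\begin{equation}\label{E.Sigma}
\Sigma\le Ck\ep\quad\text{on }\partial\cB,\qquad \Sigma-w_\xi=(1+o(1))\frac{k\ep_i}\pi\log R\quad\text{in }\overline{D_\xi}.
\end{equation}
Suppose moreover that $v,Q,g\ge0$, that $\G g\le Ck\ep$ in $\overline{D_\xi}$, and that
\[
-\Delta v+Qv^2\ge-\Delta\Sigma-g\quad\text{and}\quad \ep R^2Q\le Ck\qquad\text{in }\cB.
\]
Then
\begin{equation}\label{E.screen}
v-w_\xi\ge(1-o(1))\frac{k\ep_i}\pi\log R-(1+o(1))\,\G(\one_{D_\xi}QB_\xi^2)\qquad\text{in }\overline{D_\xi}.
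\end{equation}
\end{lemma}

\begin{proof}
The sum $\Sigma$ has $O(R)$ terms, each of which is $O(k\ep/R)$ on $\partial\cB$. The second formula in \eqref{E.Sigma} is a harmonic sum, as in \eqref{E.sum}.

Let $\underline v:=\Sigma-Ck\ep-\G g-\G(\one_\cB Q\Sigma^2)$. Then $\underline v\le0$ on $\partial\cB$. Since $\underline v\le\Sigma$, we also have $-\Delta\underline v+Q\underline v_+^2\le-\Delta\Sigma-g$ in $\cB$. Hence $v\ge\underline v$.

To estimate the last term of $\underline v$, write $\Sigma=\one_{D_\xi}w_\xi+\Sigma'$. Summing over the same vertices as before,
\[
0\le\Sigma'\le2\sum_{\zeta\ne\xi}\one_{D_\zeta}B_\zeta+Ck\ep\log\Big(2+\frac R{1+kd}\Big).
\]
In $\overline{D_\xi}$, the potentials of $\sum_{\zeta\ne\xi}\one_{D_\zeta}B_\zeta^2$ and of $\one_{D_\xi}w_\xi\Sigma'$ are $O(\ep^2\log R)$. By the Cauchy--Schwarz inequality, the potential of $\one_\cB\log^2(2+R/(kd))$ is $O(R^2/k^2)$. Thus, in $\overline{D_\xi}$,
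\[
\G(\one_\cB Q\Sigma^2)\le\G(\one_{D_\xi}Qw_\xi^2)+C\ep^2R^2\sup_\cB Q\le\G(\one_{D_\xi}Qw_\xi^2)+Ck\ep.\qedhere
\]
\end{proof}

The second lemma describes the hole of radius $\rho$ which a bubble makes in $u$.

\begin{lemma}\label{L.hole}
Let $b\ep=o(k^2)$ and $\xi\in P_i$. Suppose that, in $D_\xi(4r_1)$,
\begin{gather*}
0\le u\le C,\qquad cB_\xi\le v\le CB_\xi,\qquad\Delta u\ge b_iu^2v^3-C,\\
|H|\le CB_\xi,\qquad|\Delta H-b_iu^3v^2|\le o(k)\,r^{-3/2}.
\end{gather*}
Then, in $D_\xi(r_1)$,
\begin{equation}\label{E.hole}
u^2\le C\,\frac{r+\de}\rho,\qquad b_iu^3v^2\le o(k)\,r^{-3/2},\qquad|H-H(\xi)|+r|\nabla H|\le o(k)\,r^{1/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $x\in D_\xi(2r_1)$ and $\bar r:=(r+\de)/4$. Then \eqref{E.KO} applies with $K=c\rho\bar r^{-3}$ and gives $u(x)\le C\bar r/\rho+C(\bar r/\rho)^{1/2}$. Together with $u\le C$, this is the first estimate. It implies
\[
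b_iu^3v^2\le CbuB_\xi^2\le C(b\ep)^{1/2}r^{-3/2}=o(k)\,r^{-3/2}\qquad\text{in }D_\xi(2r_1).
\]
Hence $H_1:=-\G(\one_{D_\xi(2r_1)}\Delta H)$ satisfies $|H_1|\le o(k)r_1^{1/2}$ and $|\nabla H_1|\le o(k)r^{-1/2}$. The function $H-H_1$ is harmonic in $D_\xi(2r_1)$, and its boundary values are bounded by $C\ep/r_1+o(k)r_1^{1/2}=o(k)r_1^{1/2}$. So its gradient is $o(k)r_1^{-1/2}$ in $D_\xi(r_1)$, and the last estimate follows.
\end{proof}

\section{The case $\kappa<\kappa_\star$}\label{S.ex}

Assume the hypotheses of Theorem \ref{T.main}\,(i). Asymptotic claims can be checked along subsequences, so we may suppose that $k$ is constant or that $k\to\infty$. With $N$ and $S$ as in \eqref{E.rate}, define
\[
\lambda:=\frac Sk,\qquad \ep:=\frac S{bN},\qquad L:=\log b,\qquad M:=\rho N,\qquad R:=\min\{k,\sqrt{N/\lambda}\}.
\]
If $k$ is constant, then $N\to\infty$ and $\lambda$ is eventually constant. If $k\to\infty$, then $b\ge c\,\omega(k)$ gives $N\ge(1-o(1))\log\log k$, and
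\begin{equation}\label{E.lambda}
\pi\lambda=\log\min\{k,\sqrt N\}+O(1)=(1+o(1))\log R\to\infty.
\end{equation}
In both cases $c\le\lambda\le C\log N$ and $R^2=o(N)$. Moreover,
\begin{equation}\label{E.kappa}
\frac{16\,S^3k\log k}{\pi N^2}\sum_ib_i^{-2}\to\kappa_0.
\end{equation}
This is clear for constant $k$. If $k\to\infty$, the left-hand side is at most $(1+o(1))\kappa$, because $S\le(1+o(1))\frac k{2\pi}\log N$ and $N^{-2}\log^3N$ is eventually decreasing. If $\kappa_0>0$, then $N=(1+o(1))\log\log k$ and these bounds are asymptotic equalities.

Using \eqref{E.kappa} and $L=N/2+2\log k$, we obtain the following relations, which will be used without comment:
\begin{equation}\label{E.scales}
\begin{gathered}
k\ep=e^{-N/2}\frac\lambda N,\qquad b\ep=k\frac\lambda N,\qquad k\rho=e^{-N}\frac{\lambda^3}{N^3},\qquad kM=(k\ep)^2\lambda\to0,\\
kM\log2k\le C,\qquad(k\ep)^2L\to0,\qquad k\de\le\ep\le b^{-1/2},\qquad|\log\ep|\le CL.
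\end{gathered}
\end{equation}
In particular $\tau:=k\de L^7$ tends to zero faster than any power of $1/L$.

We now choose the parameters. We take
\[
\ep_i:=\frac{t_iS}{b_iu_\star^3N},\qquad t\in(0,\infty)^q.
\]
Let $\nu_i:=\gamma_i^{-2}/\sum_j\gamma_j^{-2}$, let $s(t)\in(0,1]$ be the positive root of
\begin{equation}\label{E.s}
1-s=\kappa_0s^2\sum_i\nu_it_i^3,
\end{equation}
and put $\Phi_i(t):=1-t_is(t)^3$. With $\mathbf e:=(1,\dots,1)$, the point $t^0:=s_0^{-3}\mathbf e$ is a zero of $\Phi$.

The matrix $\mathsf A:=D\Phi(t^0)$ is invertible. Indeed, its eigenvalues are $-s_0^3$, repeated $q-1$ times, and the derivative of $y\mapsto-y\,s(y\mathbf e)^3$ at $y=s_0^{-3}$. The latter equals $-1$ if $\kappa_0=0$. If $\kappa_0>0$, it is nonzero because $(ys^3)^3=s^7(1-s)/\kappa_0$, $ds/dy<0$ and $s_0\ne7/8$. We fix a closed ball $\cT\subset(0,\infty)^q$ centred at $t^0$ such that
\begin{equation}\label{E.newton}
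|t-\mathsf A^{-1}\Phi(t)-t^0|\le\tfrac12|t-t^0|\qquad\text{for }t\in\cT,
\end{equation}
and we let $c_0:=\frac12\min_\cT s$. The angles range in the compact convex set
\[
\Theta:=\Big\{\te\in\RR^q:\ \sum_i\te_i=0,\quad \te_{i+1}-\te_i\ge\eta\ \text{ for }1\le i\le q\Big\},\qquad\te_{q+1}:=\te_1+2\pi.
\]
The small number $\eta$ will be fixed at the end. Constants may depend on it unless we say otherwise.

Let $X$ be the space of functions $f$ which are even in $x_3$, satisfy $f(x)=|x|^{-1}f(x/|x|^2)$, and are such that $f/U$ is continuous on $\Sp=\RR^3\cup\{\infty\}$. Let $X_k$ be the subspace of functions invariant under the rotation of angle $2\pi/k$ about the $x_3$-axis. For a positive function $W$ we write $\|f\|_W:=\sup|f|/W$. We look for a solution of \eqref{E.uv} of the form
\[
u=U+\phi-p,\qquad v_i=\sum_{\xi\in P_i}w_\xi-z_i,\qquad w_\xi:=B_\xi+\Psi_\xi.
\]
Here $\phi,p,z_i\in X_k$, and for each $i$ the functions $\Psi_\xi\in X$, $\xi\in P_i$, are rotated copies of one another. We set $H_\xi:=v_i-w_\xi$. We call $(t,\te,\phi,p,\Psi)$ \emph{admissible} if
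\[
t\in\cT,\qquad\te\in\Theta,\qquad|\phi|\le\nu U,\qquad0\le p\le2U,\qquad|\Psi_\xi|\le\tau B_\xi,
\]
where $\nu\in(0,1)$ is a small absolute constant.

Finally, we introduce two truncations, which will be removed later. Let $\bar B_i:=\max_{\xi\in P_i}B_\xi$ and $E:=\{x:\dist(x,\cC)\,U(x)\ge1/k\}$. The set $E$ is invariant under inversion and does not meet any $D_\xi$. Put
\[
\hat u:=\max\{u,c_0U\one_E\},\qquad\hat v_i:=\min\{(v_i)_+,L\bar B_i\}.
\]
The outer equations are
\begin{equation}\label{E.outer}
-\Delta z_i=b_i\hat u^3(v_i)_+^2,\qquad-\Delta p=\sum_ib_iu_+^2(v_i)_+^3.
\end{equation}
The inner equation is $-\Delta w_\xi=\one_{\Omega_\xi}F_i(\hat v)$. It can be written as $-\Delta\Psi_\xi-15B_\xi^4\Psi_\xi=g_\xi$, where
\[
g_\xi:=\one_{\Omega_\xi}F_i(\hat v)-3B_\xi^5-15B_\xi^4\Psi_\xi.
\]

\subsection{The error of approximation}

\begin{proposition}\label{P.error}
For admissible data, the first equation in \eqref{E.outer} has a unique solution $z_i\in X_k$. Moreover,
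\begin{equation}\label{E.error}
0\le z_i\le\min\{2V_i,Ck\ep L\},\qquad|H_\xi|\le Ck\ep L\ \text{ in }\Omega_\xi,\qquad\G|g_\xi|\le Ck\de L^6B_\xi.
\end{equation}
\end{proposition}

\begin{proof}
The solution minimizes the strictly convex functional $\frac12\|z\|^2+\frac{b_i}3\int\hat u^3(\sum_\xi w_\xi-z)_+^3$, and it is symmetric by uniqueness. Comparison gives $0\le z_i\le2V_i$. Hence $z_i\le Ck\ep L$ outside the balls $D_\xi(r_1)$, $\xi\in P_i$. In each of these balls $-\Delta z_i\le CbB_\xi^2$, and the potential of this term is $O(b\ep^2L)=O(k\ep L)$. With \eqref{E.sum}, this proves the first two estimates.

In $\Omega_\xi$ we have $|\hat v_i-w_\xi|\le|H_\xi|$ and $\hat v_i\le LB_\xi$. Outside $\Omega_\xi$ we have $B_\xi\le Ck\ep$. Therefore
\[
|g_\xi|\le C\tau^2B_\xi^5+Ck\ep L^5B_\xi^4+CL^5\sum_\zeta B_\xi^2B_\zeta^3,
\]
where $\zeta$ runs over the two neighbours of $\xi$ in each $P_j$, $j\ne i$. Outside $D_\zeta$ we have $B_\xi^2B_\zeta^3\le Ck\ep B_\xi^4$. For the remaining part, \eqref{E.pot} and $B_\zeta\le CB_\xi/(k\de)$ give
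\[
\G(\one_{D_\zeta}B_\xi^2B_\zeta^3)\le C(k\ep)^2\de LB_\zeta\le Ck\de LB_\xi.
\]
The last estimate in \eqref{E.error} now follows from \eqref{E.pot}.
\end{proof}

\subsection{The linear theory}

Let $\pa:=x_1\partial_2-x_2\partial_1$. Fix $\xi\in P_i$ and write $B=B_\xi$. Differentiating along the family $|\xi|^2+\de_i^2=1$, we define
\[
Z:=\de_i\frac{dB}{d\de_i}=B\Big(\frac12-\frac{\de_i^2\,\xi\cdot x}{(1-\de_i^2)(\de_i^2+r^2)}\Big),\qquad Y:=\de_i\,\pa B,\qquad\chi:=\max\{-Z/B,0\}.
\]
Then $Z,Y\in X$, $|Z|+|Y|\le CB$, and $\chi$ is a Lipschitz function supported in $D_\xi(2\de_i)$. A subscript $\xi$ is added when several vertices are involved.

\begin{proposition}\label{P.linear}
There is an absolute constant $C$ with the following properties.
\begin{itemize}
\item[(a)] If $\G g\in X_k$, then $-\Delta\phi-15U^4\phi=g$ has a unique solution in $X_k$, and $\|\phi\|_U\le C\|\G g\|_U$.
\item[(b)] If $\G g\in X$, there is a unique $(\Psi,c,c')\in X\times\RR^2$ such that
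\begin{equation}\label{E.linear}
-\Delta\Psi-15B^4\Psi=g+\chi B^4(cZ+c'Y),\qquad\int B^4\Psi Z=\int B^4\Psi Y=0.
\end{equation}
It satisfies $\|\Psi\|_B+|c|+|c'|\le C\|\G g\|_B$.
\end{itemize}
\end{proposition}

\begin{proof}
The metric $4B^4dx^2$ is that of the round sphere. In this model, the map $\Psi/B\mapsto(\Psi-\G(15B^4\Psi))/B$ is the Fredholm operator $I-\frac{15}4(-\Delta_{\Sp}+\frac34)^{-1}$ on $C(\Sp)$. Its kernel and cokernel are spanned by the coordinates $y_1,\dots,y_4$. The two symmetries defining $X$ become reflections in orthogonal hyperplanes. We can choose the coordinates so that these hyperplanes are $\{y_3=0\}$ and $\{y_4=0\}$, and so that $Z/B=(\frac12+o(1))y_1$ and $Y/B=(1+o(1))y_2$. Since $\int_{\Sp}(y_1)_-\,y_1y_2=0$, the two solvability conditions determine $c$ and $c'$. The resulting problem does not depend on $n$, apart from these factors, so (b) follows. For (a) we use the metric $4U^4dx^2$. As $k\ge2$, no nonzero linear function of $y$ has the symmetries of $X_k$.
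\end{proof}

\subsection{Nonlinear theory}

We define a map on admissible data in four steps.
\begin{enumerate}
\item Find $z_i$, and hence $v_i$, by Proposition \ref{P.error}.
\item With $\phi$ and $v_i$ given, solve the second equation in \eqref{E.outer} for the new $p$. As before, the solution is unique and $0\le p\le2U$. Then solve
\begin{equation}\label{E.phi}
-\Delta\phi'-15U^4\phi'=3u_+^5-3U^5-15U^4\phi,\qquad\phi'\in X_k,
\end{equation}
and let the new $\phi$ be $\max\{-\nu U,\min\{\phi',\nu U\}\}$.
\item Let the new $\Psi_\xi$, together with numbers $c_i,c_i'$, solve \eqref{E.linear} with $g=g_\xi$.
\item For any $\xi\in P_i$, put
\[
\mathsf D_i:=-\frac{c_i}{2\pi\de_iS}\int\chi B^4Z^2,\qquad\mathsf F_i:=kc_i'\int v_i\,\pa(\chi B^4Y).
\]
The new $t$ is the point of $\cT$ nearest to $t-\mathsf A^{-1}\mathsf D$. The new $\te$ is the point of $\Theta$ nearest to $\te+\mathsf F$.
\end{enumerate}
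We regard $t$, $\te$ and the functions $\phi/U,\,p/U,\,\Psi_\xi/B_\xi\in C(\Sp)$ as the unknowns. Then the admissible data form a closed bounded convex set. For large $n$ the map preserves it, by Propositions \ref{P.error} and \ref{P.linear}, since $k\de L^6=o(\tau)$. For fixed $n$ all right-hand sides are bounded by a multiple of $U^5$. So the functions in the image are bounded in $C^1(\Sp)$, and the map is continuous by uniqueness and dominated convergence. Schauder's theorem provides a fixed point.

In the rest of the section we study an arbitrary sequence of fixed points. They satisfy
\begin{equation}\label{E.v}
-\Delta v_i=F_i(\hat v)-b_i\hat u^3(v_i)_+^2+\sum_{\xi\in P_i}\chi_\xi B_\xi^4(c_iZ_\xi+c_i'Y_\xi),\qquad\G|\Delta\Psi_\xi|\le C\tau B_\xi.
\end{equation}
By \eqref{E.error}, $v_i=(1+o(1))B_\xi$ on the support of $\chi_\xi$. Thus $v_i$ is harmonic where it is negative, and so $v_i\ge0$. Put
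\[
\ell:=\frac Rk,\qquad h:=\log\Big(1+\frac{R^2}{(1+kd)^2}\Big).
\]

\begin{lemma}\label{L.v}
We have $\hat v_i=v_i$ and
\begin{equation}\label{E.vbounds}
v_i\le\sum_{\xi\in P_i}\one_{D_\xi}w_\xi+Ck\ep hU\quad\text{in }\RR^3,\qquad v_i\ge(1-o(1))B_\xi\quad\text{in }D_\xi,\ \xi\in P_i.
\end{equation}
The mean value of $H_\xi$ on $\partial D_\xi$ is $(1+o(1))\ep_iS$.
\end{lemma}

\begin{proof}
If $k$ is constant, then $h\ge c$ and $0\le z_i\le Cb\,\G(U^3V_i^2)\le Cb\ep V_i=o(1)V_i$. This gives \eqref{E.vbounds}. It also gives the mean value, since $|x-\zeta|^{-1}$ is harmonic in $D_\xi$ for $\zeta\ne\xi$.

Let $k\to\infty$. We claim that
\begin{equation}\label{E.Hup}
H_\xi\le\frac{k\ep_i}\pi\Big(\log\frac R{1+kd}+C\Big)\qquad\text{in }\Omega_\xi\cap\{d\le\ell\}.
\end{equation}
If $R=k$, this follows from $z_i\ge0$ and \eqref{E.sum}. Suppose that $R<k$, so that $k\ep\ell^2=1/b$. Let $|x|\le2$ and $d(x)\ge\ell$. The ball with centre $x$ and radius $d(x)/2$ lies in $E$. In it $|F_i(\hat v)|\le CL^3v_i^2$, and hence $\Delta v_i\ge cbv_i^2$. By \eqref{E.KO},
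\begin{equation}\label{E.decay}
v_i(x)\le Ck\ep\,\ell^2/d(x)^2.
\end{equation}
Consequently $z_i\ge\frac{k\ep_i}\pi(\log\frac1\ell-C)$ on $\{d=\ell\}$. Since $z_i$ is superharmonic, the same holds in $\{d\le\ell\}$, and \eqref{E.sum} gives \eqref{E.Hup}.

The upper bound in \eqref{E.vbounds} follows from \eqref{E.Hup} and \eqref{E.decay} for $|x|\le2$, and by Kelvin invariance for $|x|\ge2$. Next we apply Lemma \ref{L.screen} with $Q=b_i\hat u^3$ and $g=\sum_{\zeta\in P_i\setminus\{\xi\}}|\Delta\Psi_\zeta|$. Its hypotheses hold by \eqref{E.v} and because $b\ep R^2\le k$. Using \eqref{E.pot} and \eqref{E.lambda}, we get
\[
H_\xi\ge(1-o(1))\ep_iS-Cb\ep r_0B_\xi\qquad\text{in }\overline{D_\xi}.
\]
Since $b\ep r_0\to0$, this gives the lower bound in \eqref{E.vbounds} and, with \eqref{E.Hup}, the mean value.

In both cases we have $k\ep U\le C(1+kd)B_\xi$ in $\Omega_\xi$, and $(1+kd)h\le CR$. Hence $v_i\le CR\bar B_i\le L\bar B_i$.
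\end{proof}

We turn to $u$. Define the annuli $A_\xi:=\{r_2\le r\le r_3\}$, where $r_2:=e^{-N}/k$ and $r_3:=1/(kN)$. We identify $\mu_i=b_iu_+^2v_i^3$ with a measure. Let $|\mu|$ be the total mass of $\sum_i\mu_i$, and let $M_i:=\mu_i(A_\xi)/4\pi$ for $\xi\in P_i$.

\begin{lemma}\label{L.u}
We have $\phi=\phi'$ and $\hat u=u\ge0$, so that $u$ solves the first equation in \eqref{E.uv}. The estimates \eqref{E.hole} hold for $u$, $v_i$ and $H_\xi$. Moreover, for $\xi\in P_i$,
\begin{gather}
u=u_\star s(t)+o(1)\ \text{ in }A_\xi,\qquad M_i=b_i\ep_i^3N\big(u_\star^2s(t)^2+o(1)\big),\label{E.level}\\
\mu_i(D_\xi\setminus A_\xi)+\ep\int_{D_\xi\setminus A_\xi}\frac{b_iu^3v_i^2}r=o(M).\label{E.rest}
\end{gather}
\end{lemma}

\begin{proof}
\emph{Step 1. The function $\phi$.} By \eqref{E.vbounds},
\[
\mu_i\le Cb\sum_{\xi\in P_i}\one_{D_\xi}B_\xi^3+\bar\mu,\qquad\bar\mu:=Ck^3\rho\,h^3U^5.
\]
We use $h\le\log(1+\ell^2/d^2)$ and integrate first along circles about the $x_3$-axis. Since $R^2=o(N)$, we find
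\begin{equation}\label{E.diffuse}
\begin{gathered}
\int\bar\mu\le Ck\rho R^2=o(kM),\qquad\G\bar\mu\le Ck\rho R^2\log2k=o(1),\\
(1+|x|)\int\frac{\bar\mu(y)}{|x-y|^2}\,dy\le Ck^2\rho R=o(k^2M).
\end{gathered}
\end{equation}
In particular $|\mu|\le Ck\rho L+o(kM)\to0$. On $\Sp$, the function $p/U$ is the Green potential of a measure of mass at most $C|\mu|$. Hence
\begin{equation}\label{E.weak}
\|p/U\|_{L^{3,\infty}(\Sp)}\le C|\mu|.
\end{equation}
The right-hand side of \eqref{E.phi} is $-15U^4p+O(U^3(\phi^2+p^2))$, and the Green operator maps $L^2(\Sp)$ to $L^\infty(\Sp)$. So Proposition \ref{P.linear} gives $\|\phi'\|_U\le C\nu\|\phi\|_U+C|\mu|$, with absolute constants. Since $|\phi|\le|\phi'|$ and $\nu$ is small,
\begin{equation}\label{E.phibound}
\|\phi'\|_U\le C|\mu|\to0.
\end{equation}
Thus $\phi=\phi'$ and $-\Delta u=3u_+^5-\sum_i\mu_i$. It follows that $u\ge0$, and so $\hat u=u$ outside $E$.

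\emph{Step 2. The mass near a vertex.} For $\zeta\in P_i\setminus\{\xi\}$ the function $w_\zeta$ is harmonic in $D_\xi$. Hence
\begin{equation}\label{E.DH}
\Delta H_\xi=b_iu^3v_i^2\qquad\text{in }D_\xi,
\end{equation}
and Lemma \ref{L.hole} applies. By \eqref{E.scales} we have $\rho\le\min\{r_1,r_2\}$, $\de=o(r_2)$ and $\log(r_2/\rho)\le C\log N$. Using \eqref{E.hole} for $r<\rho$ and $u\le2$ elsewhere, we get
\[
\int_{D_\xi\setminus A_\xi}\frac{u^2B_\xi^2}r\le C\ep^2\log N.
\]
By \eqref{E.vbounds}, $v_i\le CB_\xi\log N$ in $D_\xi$. Since $B_\xi\le\ep_i/r$, the left-hand side of \eqref{E.rest} is $O(\rho\log^4N)=o(M)$. We also obtain from \eqref{E.vbounds} that
\begin{equation}\label{E.annulus}
v_i=(1+o(1))\frac{\ep_i}r\ \text{ in }A_\xi,\qquad\text{while}\qquad\frac1{4\pi}\int_{A_\xi}r^{-3}=N-\log N.
\end{equation}
In particular $M_i\le CM$.

\emph{Step 3. The level of $u$.} The measure $\one_{D_\xi}\mu_i$ has mass $O(M)$ and density $O(Mr^{-3})$. For $r\ge r_2$ its potential is therefore at most $CM/r_2=C\lambda^3/N^2=o(1)$. Outside $\Omega_\xi$ its potential is $(M_i+o(M))/r$, by \eqref{E.rest}. We sum over the vertices and use \eqref{E.sum}, \eqref{E.scales}, \eqref{E.diffuse} and \eqref{E.phibound}. Outside all the balls $D_\xi(r_2)$ this gives
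\begin{equation}\label{E.profile}
u=U-\frac k\pi\Big(\sum_iM_i\Big)\log\frac1{d+1/k}+o(1).
\end{equation}
Define $s$ by $u_\star(1-s)=\frac{k\log k}\pi\sum_iM_i$. Then $u=u_\star s+o(1)$ in every $A_\xi$, and so $s\ge-o(1)$. By \eqref{E.annulus}, $M_i=b_i\ep_i^3N(u_\star^2s^2+o(1))$. We insert this in the definition of $s$ and use \eqref{E.kappa} and $u_\star^8=1/16$. We find that $s$ solves \eqref{E.s} up to $o(1)$. This proves \eqref{E.level}.

Finally, \eqref{E.profile} gives $u\ge s(t)U-o(1)$ in $E\cap\{|x|\le1\}$. Indeed, along points with $d\to0$ we have $U\to u_\star$, and along points with $d\ge c$ the second term in \eqref{E.profile} is $O(kM)=o(1)$. By Kelvin invariance $u\ge c_0U$ in $E$, so $\hat u=u$.
\end{proof}

\subsection{Finite dimensional reduction}

All truncations are now inactive. It remains to show that $c_i=c_i'=0$.

\begin{proposition}\label{P.dilation}
We have $\mathsf D=\Phi(t)+o(1)$. Consequently $c_i=0$ for large $n$, and $t\to t^0$.
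\end{proposition}

\begin{proof}
Testing \eqref{E.linear} with $Z$ gives $2\pi\de_iS\,\mathsf D_i=\int g_\xi Z$. With $\zeta$ as in the proof of Proposition \ref{P.error}, we have in $\Omega_\xi$
\[
g_\xi=15B^4H_\xi+O\big(L^3B^3(\Psi_\xi^2+H_\xi^2)\big)+O\Big(L^5\sum_\zeta B^2B_\zeta^3\Big),
\]
and $g_\xi=O(B^5)$ elsewhere. By \eqref{E.error},
\[
\int_{\Omega_\xi}B^4(\Psi_\xi^2+H_\xi^2)\le C\tau^2,\qquad\int B^3B_\zeta^3+\int_{\RR^3\setminus\Omega_\xi}B^6+\int_{\Omega_\xi\setminus D_\xi(r_1)}B^5|H_\xi|\le CL^3(k\de)^3.
\]
These terms contribute $o(k\de)$. By \eqref{E.hole}, also $\int_{D_\xi(r_1)}B^5|H_\xi-H_\xi(\xi)|=o(k\de)$. Differentiating $\int3B^5=4\pi\ep_i$ gives $15\int B^4Z=2\pi\ep_i$. Hence
\[
\mathsf D_i=(1+o(1))\frac{H_\xi(\xi)}{\ep_iS}+o(1).
\]
Now Green's formula in $D_\xi$, with \eqref{E.DH}, \eqref{E.annulus} and Lemmas \ref{L.v} and \ref{L.u}, yields
\[
H_\xi(\xi)=(1+o(1))\ep_iS-\frac1{4\pi}\int_{D_\xi}\Big(\frac1r-\frac1{r_0}\Big)b_iu^3v_i^2=\ep_iS\big(1-t_is(t)^3+o(1)\big).
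\]
This proves the expansion. By \eqref{E.newton}, the point $t-\mathsf A^{-1}\mathsf D$ lies in $\cT$ for large $n$, so it equals $t$. Thus $\mathsf D=0$, and \eqref{E.newton} gives $t\to t^0$.
\end{proof}

Consider the even $2\pi$-periodic function $\Gamma_k(\te):=\frac1k\sum_{l=0}^{k-1}|2\sin\frac{\te+2\pi l}{2k}|^{-1}$. Isolating the terms $l=0$ and $l=k-1$, we see that, uniformly in $k\ge2$,
\begin{equation}\label{E.Gamma}
\Gamma_k'(\te)=-\te^{-2}+(2\pi-\te)^{-2}+O(1)\qquad\text{for }0<\te<2\pi.
\end{equation}

\begin{proposition}\label{P.force}
There is $C_1$ independent of $\eta$ such that, for large $n$,
\[
\sum_i\mathsf F_i=0,\qquad\Big|\mathsf F_i+4\pi k^3\sum_{j\ne i}M_iM_j\Gamma_k'(\te_i-\te_j)\Big|\le C_1k^3M^2.
\]
\end{proposition}

\begin{proof}
We test \eqref{E.v} with $\pa v_i$, use $c_i=0$ and integrate by parts. This gives
\[
\mathsf F_i=\int\mu_i\,\pa u+\sum_{j\ne i}\be_{ij}\int v_j^3\,\pa(v_i^3).
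\]
The first terms add up to $\int(\Delta u+3u^5)\pa u=0$, and the others cancel in pairs because $\be_{ij}=\be_{ji}$. For the expansion we use $\pa u=\pa\phi-\sum_j\pa\G\mu_j$ and estimate three kinds of terms.

\emph{The interaction of the sinks.} The operator $\pa\G$ is antisymmetric, so $\int\mu_i\,\pa\G\mu_i=0$. Let $j\ne i$. By antisymmetry and \eqref{E.diffuse}, the parts of $\mu_i$ and $\mu_j$ outside their own balls $D_\xi$ contribute $o(k^3M^2)$ to $\int\mu_i\,\pa\G\mu_j$. By \eqref{E.rest} and $r_3=o(1/k)$, the remaining parts can be replaced by point masses at the vertices, with the same error. Here we use that $\sum_{\zeta\in P_j}|\xi-\zeta|^{-2}\le Ck^2$ for $\xi\in P_i$. Therefore
\[
\int\mu_i\,\pa\G\mu_j=4\pi k^3M_iM_j\Gamma_k'(\te_i-\te_j)+o(k^3M^2).
\]

\emph{The term with $\phi$.} On $\Sp$, put $\tilde\phi:=\phi/U$, $\tilde p:=p/U$ and $G:=(-\Delta_{\Sp}+\frac34)^{-1}$. Then
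\[
\tilde\phi=-\tfrac{15}4G\tilde p+G\big(O(|\tilde\phi|+\tilde p^2)\big).
\]
The kernel of $G^2$ is radial and its Laplacian is $O(|x-y|^{-1})$, so it is Lipschitz. Hence $|\nabla G\tilde p|\le C|\mu|$. By \eqref{E.weak} and $0\le\tilde p\le2$,
\[
\int_{\Sp}\frac{\tilde p(y)^2}{|x-y|^2}\,dy\le C\int_0^2a\,|\{\tilde p>a\}|^{1/3}\,da\le C|\mu|.
\]
With \eqref{E.phibound}, we obtain $|\pa\phi|\le C|\mu|$, and so $|\int\mu_i\,\pa\phi|\le C|\mu|^2$ with an absolute constant. Moreover $|\mu|=4\pi k\sum_jM_j+o(kM)$. By \eqref{E.level}, for large $n$ the ratios $M_j/M$ lie between two positive constants independent of $\eta$. So this term satisfies the required bound.

\emph{The direct interaction.} Suppose that $\dist(x,P_i)\ge r_0/2$. In the ball with centre $x$ and radius $r_0/4$ we have
\[
v_i\le CL\bar B_i(x),\qquad|\Delta v_i|\le CL^5k\ep\bar B_i(x)\Big(b+\sum_{j\ne i}\bar B_j^3\Big).
\]
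Since $b\ep\le k$ and $\int|x-y|^{-2}B_\zeta^3\,dy\le C/\ep$, the interior gradient estimate gives $|\nabla v_i(x)|\le CL^5k\bar B_i(x)$. Take a cut-off function $\varphi$ which equals one in the balls $D_\xi(r_0/2)$, $\xi\in P_i$, vanishes outside the corresponding $D_\xi$, and satisfies $|\nabla\varphi|\le Ck$. Then
\[
\Big|\int v_j^3\,\pa(v_i^3)\Big|=\Big|\int v_j^3\,\pa\big((1-\varphi)v_i^3\big)-\int\varphi v_i^3\,\pa(v_j^3)\Big|\le CL^{10}k\int(1+|x|)\bar B_i^3\bar B_j^3\le CL^{11}k^5\de^3.
\]
This is $o(k^3M^2)$, because $k^3M^2=k^5\de^2\lambda^2$.
\end{proof}

\subsection{Proof of Theorem \ref{T.main}\,(i)}

At a fixed point, $\mathsf F\cdot(\te'-\te)\le0$ for all $\te'\in\Theta$. Let $q\ge2$, let $\te^*\in\Theta$ be the equally spaced configuration, and write $\te_{ji}:=\te_j-\te_i$. By Proposition \ref{P.force},
\[
\frac{\mathsf F\cdot(\te^*-\te)}{4\pi k^3M^2}\ge\sum_{i<j}\frac{M_iM_j}{M^2}\,\Gamma_k'(\te_{ji})(\te_{ji}-\te^*_{ji})-C.
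\]
In this paragraph the constants do not depend on $\eta$. By \eqref{E.Gamma}, each term of the sum is bounded below. If $\te$ lies on the relative boundary of $\Theta$, then some $\te_{ji}$ equals $\eta$ or $2\pi-\eta$, and the corresponding term is at least $c\eta^{-2}$. We fix $\eta$ so small that this is impossible for large $n$. Then $\te$ is a relative interior point, so $\mathsf F$ is parallel to $\mathbf e$. Since $\sum_i\mathsf F_i=0$, we conclude that $\mathsf F=0$. For $q=1$ the last identity suffices.

Since $v_i=(1+o(1))B$ on the support of $\chi$,
\[
\int v_i\,\pa(\chi B^4Y)=-\de_i^{-1}\Big(\int\chi B^4Y^2+o(1)\Big)\ne0.
\]
Hence $c_i'=0$, and $(u,v)$ solves \eqref{E.uv}. All components are positive by the strong maximum principle, and \eqref{E.rate} is the statement $t\to t^0$.

It remains to check \eqref{E.form}. We have $\|p\|^2=\int p\sum_i\mu_i\le2|\mu|\to0$. Then $\|\phi\|\to0$ by \eqref{E.phi} and \eqref{E.phibound}. Letting $|x|\to\infty$ in $z_i\le2V_i$ gives $\int|\Delta z_i|\le Ck\ep$. So \eqref{E.error} yields $\|z_i\|^2\le C(k\ep)^2L\to0$. Finally, by \eqref{E.v}, the function $\psi:=\sum_{\xi\in P_i}\Psi_\xi$ satisfies
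\[
\|\psi\|^2\le\tau\int V_i|\Delta\psi|=\tau\int(-\Delta V_i)\,\G|\Delta\psi|\le C\tau^2\|V_i\|^2\le Ck\tau^2\le C\ep L^{14}\to0.
\]
The proof is complete.\qed

\begin{remark}\label{R.sym}
Suppose, as in \cite{FMP}, that the $\gamma_i$ are equal and that the $\be_{ij}$, $i<j\le q$, are equal. Our map then preserves the convex set of data with $\te=\te^*$ which are invariant under the rotation of angle $2\pi/(qk)$ combined with the cyclic shift of the indices. Taking the fixed point in this set, we obtain solutions in which $u_1,\dots,u_q$ are rotations of each other.
\end{remark}

\section{The case $\kappa>\kappa_\star$}\label{S.non}

Let $(u,v)$ be a polygonal sequence, written as in \eqref{E.uv}, with $k\to\infty$ and $b\ge c$. To prove Theorem \ref{T.main}\,(ii) it suffices to consider subsequences along which $\kappa\ge\kappa_\star$. In this section we put
\[
\ep:=\ep_1,\qquad N:=\log\log k,\qquad V:=\sum_iV_i.
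\]
The assumption $\kappa\ge\kappa_\star$ gives
\begin{equation}\label{E.bsmall}
\frac{k^4\log k}{b^2}\ge c\,\frac{N^2}{\log^3N},\qquad\text{and in particular}\qquad b\le Ck^2\sqrt{\log k}.
\end{equation}
Testing the equation for $u$ with $u$, we get $\sum_ib_i\int u^3v_i^3=3\int u^6-\|u\|^2\to0$. Hence $v_i\to0$ in measure on the unit ball, and by \eqref{E.form} so does $V_i$. As $V_i\ge ck\ep$ there, we have $k\ep\to0$. Thus Section \ref{S.local} applies, and $b\ep=o(k^2)$.

\subsection{Pointwise bounds}

The energy of $v_i$ is unbounded, so we need an estimate which is uniform in the number of bubbles.

\begin{lemma}\label{L.uniform}
Let $W$ be any finite sum of functions $U_{\de,\xi}$, and let $\psi\in\dot H^1(\RR^3)$. Then $\G(|\psi|^5)\le C\|\psi\|^4\|\psi\|_WW$, with an absolute constant $C$.
\end{lemma}

\begin{proof}
Fix $x$ and let $A_l:=\{2^l\le|y-x|<2^{l+1}\}$, $l\in\mathbb Z$. We have $\|U_{\de,\xi}\|_{L^{3,\infty}(A_l)}\le C2^lU_{\de,\xi}(x)$. Indeed, if $2^{l+2}\le|x-\xi|+\de$, then $U_{\de,\xi}\le CU_{\de,\xi}(x)$ in $A_l$; otherwise we use $\|U_{\de,\xi}\|_{L^{3,\infty}}\le C\de^{1/2}$. Since $L^{3,\infty}$ is normable, the same bound holds for $W$. By interpolation,
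\[
\int_{A_l}|\psi|^5\le C\|\psi\|_{L^{3,\infty}(A_l)}\|\psi\|_{L^6(A_l)}^4\le C2^lW(x)\|\psi\|_W\|\psi\|_{L^6(A_l)}^4.
\]
Sobolev's inequality on each annulus and Hardy's inequality give $\sum_l\|\psi\|_{L^6(A_l)}^2\le C\|\psi\|^2$. We divide by $2^l$ and sum over $l$.
\end{proof}

\begin{proposition}\label{P.pointwise}
We have
\begin{equation}\label{E.pointwise}
u+\sum_i\G\mu_i\le(1+o(1))U,\qquad v_i\le C\sum_{\xi\in P_i}\one_{D_\xi}B_\xi+Ck\ep\log k.
\end{equation}
\end{proposition}

\begin{proof}
Finite energy solutions lift to bounded functions on $\Sp$ by the Brezis--Kato argument \cite{BK}. So $\|u\|_U$ and $\|v_i\|_V$ are finite for each $n$. For $\alpha>0$ we have $u^5\le(1+\alpha)U^5+C_\alpha|u-U|^5$. Lemma \ref{L.uniform} then gives
\[
u+\sum_i\G\mu_i=\G(3u^5)\le\big(1+\alpha+o(1)(1+\|u\|_U)\big)U,
\]
which implies the first estimate. Similarly, $\bar v:=\sum_iv_i$ satisfies $\bar v\le C\G(V^5)+C\G(|\bar v-V|^5)$. By \eqref{E.sum},
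\[
V^5\le C\sum_\xi B_\xi^5+C(k\ep U)^5\log^5(3/d),
\]
so $\G(V^5)\le CV$. Lemma \ref{L.uniform} yields $\bar v\le CV$.

It remains to bound $v_i$ in $D_\zeta$ for $\zeta\in P_j$, $j\ne i$. There $-\Delta v_i\le C(v_iV^3)v_i$. By H\"older's inequality,
\[
\sup\G(\one_{D_\zeta}v_iV^3)\le C\|v_i\|_{L^6(D_\zeta)}\le C\|v_i-V_i\|+Ck^{-1/2}\log k\to0.
\]
Hence $\sup_{D_\zeta}v_i\le2\sup_{\partial D_\zeta}v_i\le Ck\ep\log k$.
\end{proof}

For $\xi\in P_i$ we now define
\[
w_\xi:=\G(3v_i^5\one_{D_\xi(r_1)}),\qquad H_\xi:=v_i-w_\xi,\qquad g:=\one_{D_\xi(2k^{-1}\log k)}\,|F_i(v)-3v_i^5|.
\]
The function $v_i^5\one_{D_\xi(r_1)}/B_\xi^5$ is bounded. By \eqref{E.form}, it tends to $1$ in measure for the round metric $4B_\xi^4dx^2$, and hence in $L^2(\Sp)$. Therefore $w_\xi=(1+o(1))B_\xi$ uniformly. The support of $g$ meets $O(\log k)$ of the balls $D_\zeta$, so \eqref{E.pot} and \eqref{E.pointwise} give $\G g\le C\ep\log^7k=o(k\ep)$. With the notation of Lemma \ref{L.screen}, for every $R\le\log k$ we have
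\begin{equation}\label{E.super}
-\Delta v_i+b_iu^3v_i^2\ge-\Delta\Sigma-g\qquad\text{in }\cB.
\end{equation}

\subsection{The balancing condition}

\begin{proposition}\label{P.balance}
The estimates \eqref{E.hole} hold for $u$, $v_i$ and $H_\xi$. Moreover, $H_\xi(\xi)=o(k\ep)$.
\end{proposition}

\begin{proof}
In $D_\xi(16r_1)$ we have $v_i\le CB_\xi$ and
\[
\Delta H_\xi=b_iu^3v_i^2-3v_i^5\one_{\{r>r_1\}}+O(B_\xi^2\log^3k).
\]
On the boundary of this ball, $H_\xi\ge-w_\xi\ge-(1+o(1))\ep_i/(16r_1)$. The maximum principle and \eqref{E.pot} give
\[
H_\xi\ge-\tfrac13B_\xi-C(b+\log^3k)\ep r_1B_\xi\qquad\text{in }D_\xi(4r_1).
\]
By \eqref{E.bsmall}, the last coefficient tends to zero, so $v_i\ge B_\xi/2$ there. The last two terms of $\Delta H_\xi$ are $o(k)r^{-3/2}$. Thus Lemma \ref{L.hole} applies.

Let $\Lambda f:=(x-\xi)\cdot\nabla f+f/2$. Symmetrizing the double integral shows that $\int f\,\Lambda\G f=0$ for bounded $f$ with compact support. Hence $\int_{D_\xi(r_1)}v_i^5\Lambda w_\xi=0$, and
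\[
\int_{D_\xi(r_1)}v_i^5\Lambda H_\xi=\int_{D_\xi(r_1)}v_i^5\Lambda v_i=\frac{r_1}6\int_{\partial D_\xi(r_1)}v_i^6=O(\de^3/r_1^3)=o(k\de).
\]
By \eqref{E.hole}, $\Lambda H_\xi=\frac12H_\xi(\xi)+o(k)r^{1/2}$. The claim follows, since $\int B_\xi^5r^{1/2}\le C\de$ and $\int_{D_\xi(r_1)}v_i^5\ge c\ep$.
\end{proof}

\subsection{Proof of Theorem \ref{T.main}\,(ii)}

Set
\[
T:=\Big\{d\le\frac{3\log k}k\Big\},\quad\sigma:=\max\Big\{\frac{u_\star}2,\max_Tu\Big\},\quad a_i:=\frac{b_i\sigma^3\ep_i}k,\quad N_i:=N+3\log_+\frac1{a_i}.
\]
By \eqref{E.pointwise}, $\sigma\le u_\star+o(1)$.

\medskip\noindent\emph{Step 1. Two inequalities for the mass.} Let $\xi\in P_i$ and $r_0\le\bar r\le2k^{-1}\log N$. By \eqref{E.bsmall}, $k\rho\ge ca_i^3k^4/b^2\ge ca_i^3/\log k$. We use \eqref{E.hole} for $r<\min\{\rho,r_1\}$ and $u\le\sigma$ elsewhere. This gives
\begin{equation}\label{E.J}
\frac1{4\pi}\int_{\{\de<r<\bar r\}}\frac{u^3}{r^3}\le C+\sigma^3\log\frac{\bar r}{\min\{\rho,r_1\}}\le(1+o(1))\sigma^3N_i.
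\end{equation}
Define
\[
I(\bar r):=\frac1{4\pi}\int_{\{\de<r<\bar r\}}\frac{b_iu^3v_i^2}r.
\]
By \eqref{E.hole}, $I(\bar r)=\G(\one_{D_\xi(\bar r)}b_iu^3v_i^2)(\xi)+o(k\ep)$. H\"older's inequality, \eqref{E.J} and $b_iu^3v_i^3\le\sigma\mu_i$ give
\begin{equation}\label{E.holder}
\frac{\mu_i(D_\xi(\bar r))}{4\pi}\ge(1-o(1))\,\frac{I(\bar r)^{3/2}}{\sigma\,(b_i\sigma^3N_i)^{1/2}}.
\end{equation}
On the other hand, suppose that each point lies in at most $K$ of the balls $D_\xi(\bar r)$, $\xi\in P_i$. Summing as in \eqref{E.sum}, we get
\begin{equation}\label{E.sink}
\G\mu_i\ge(1-o(1))\,\frac{k\log k}{\pi K}\min_{\xi\in P_i}\frac{\mu_i(D_\xi(\bar r))}{4\pi}\qquad\text{in }T.
\end{equation}

\medskip\noindent\emph{Step 2. We have $a_i\to0$.} Suppose that $a_i\ge c$ along a subsequence, so that $k\ep\ge ck^2/b$. Take $R:=\log N$. By \eqref{E.super} and \eqref{E.Sigma}, the function
\[
v_i-\Sigma+\G(\one_\cB b_iu^3v_i^2)+\G g
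\]
is superharmonic in $\cB$ and is at least $-Ck\ep$ on $\partial\cB$. We evaluate it at $\xi$ and use \eqref{E.Sigma} and Proposition \ref{P.balance}. This gives $I(2R/k)\ge k\ep$ for large $n$. By \eqref{E.holder}, $\mu_i(\cB)\ge ck^3b^{-2}N^{-1/2}$ at every vertex. Now \eqref{E.pointwise}, \eqref{E.sink} with $K=C\log N$, and \eqref{E.bsmall} yield
\[
C\ge\frac{k^4\log k}{b^2N^{1/2}\log N}\ge c\,\frac{N^{3/2}}{\log^4N},
\]
which is a contradiction.

\medskip\noindent\emph{Step 3. A lower bound for $a_i$.} We apply Lemma \ref{L.screen} with $Q=b_iu^3$ and $R:=\min\{a_i^{-1/2},\log k\}$. By \eqref{E.J},
\[
\G(\one_{D_\xi}QB_\xi^2)(\xi)\le(1+o(1))\,k\ep_ia_iN_i.
\]
We evaluate \eqref{E.screen} at $\xi$ and use Proposition \ref{P.balance} and $a_i\log a_i\to0$. We obtain
\[
a_iN\ge(1-o(1))\frac{\log R}\pi\to\infty.
\]
Hence $a_i\ge1/N$ for large $n$, so that $R=a_i^{-1/2}$ and $N_i=(1+o(1))N$. The inequality now reads $2\pi a_iN\ge(1-o(1))\log(1/a_i)$. It implies
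\begin{equation}\label{E.a}
a_i\ge(1-o(1))\frac{\log N}{2\pi N},\qquad\text{and so}\qquad a_i\log\frac1{a_i}\ge(1-o(1))\frac{\log^2N}{2\pi N}.
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.} On $\partial D_\xi$, the last term of \eqref{E.screen} is $O(a_ik\ep)$ by \eqref{E.pot}. Moreover, the function $H_\xi+\G(\one_{D_\xi}b_iu^3v_i^2)+\G g$ is superharmonic in $D_\xi$. Evaluating it at $\xi$ and using \eqref{E.a}, we get
\[
I(r_0)\ge(1-o(1))\frac{k\ep_i}{2\pi}\log\frac1{a_i}\ge(1-o(1))\frac{k^2\log^2N}{4\pi^2b_i\sigma^3N}.
\]
Write $\sigma=su_\star$. By \eqref{E.holder} and \eqref{E.sink} with $K=1$,
\[
\sum_i\G\mu_i\ge(1-o(1))\,\frac{k^4\log k\,\log^3N}{8\pi^4\sigma^7N^2}\sum_ib_i^{-2}=(1-o(1))\,\frac{u_\star\kappa}{s^7}\qquad\text{in }T.
\]
Therefore \eqref{E.pointwise} gives
\[
\frac{\max_Tu}{u_\star}+(1-o(1))\frac\kappa{s^7}\le1+o(1).
\]
If $\sigma=\max_Tu$, then $\kappa\le s^7(1-s)+o(1)\le\kappa_\star+o(1)$. Otherwise $s=1/2$ and $\kappa\le2^{-7}+o(1)$, and $2^{-7}<\kappa_\star$. In either case $\limsup\kappa\le\kappa_\star$.\qed

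\end{document}
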